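# Explicit outliers: short proofs of the minimax rate and the statistical query barrier for regression with contaminated responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas, Gao, Kane, Pensia and Xie determined the minimax rate of Gaussian linear regression with clean covariates and adaptively contaminated responses. They also showed that efficient statistical query algorithms cannot attain it. We give short, complete proofs of these results. The minimax lower bound comes from a Gaussian regression with a thresholded mean. The statistical query lower bound comes from a one-line formula for the outlier density, which replaces an existence proof based on weak-* compactness, duality and hypercontractivity.

## 1. The theorem and what is new

Throughout, $G\sim N(0,1)$ has distribution function $\Phi$. We write $\phi_a$ for the density of $N(0,a)$, and $\phi=\phi_1$.

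Fix $\epsilon\in[0,1/2)$. For $\beta\in\mathbb R^p$ and $\sigma>0$, let $\mathcal M(\beta,\sigma)$ be the set of laws of $(X,Y)$ such that
$$X\sim N(0,I_p),\qquad Y\mid X\sim(1-\epsilon)\,N(\beta\cdot X,\sigma^2)+\epsilon\,Q_X,$$
where $Q_X$ is an arbitrary conditional distribution. For sample size $n$, put
$$L=\log\Big(e+\frac{n\epsilon^2}{p}\Big),\qquad r_*=\sqrt{\frac pn}+\frac{\epsilon}{\sqrt L}.$$

**The estimator.** Let $P_n$ be the empirical measure of $n$ independent samples from $P\in\mathcal M(\beta,\sigma)$. For $t>0$, the truncated depth estimator $\hat\beta_t$ of [1] maximizes $\inf_{\|v\|=1}P_n(A(v,b))$ over $b\in\mathbb R^p$, where
$$A(v,b)=\{(x,y):\ |v\cdot x|\ge t,\ \ (v\cdot x)(y-b\cdot x)\ge0\}.$$

**Statistical queries.** A randomized SQ algorithm adaptively chooses $k$ measurable queries $q:\mathbb R^{p+1}\to[-1,1]$. An oracle answers each with a number within $\tau$ of $\mathbb E_Pq$. The algorithm *has error $\delta$* if its output is within $\sigma\delta$ of $\beta$ with probability at least $0.9$. This must hold for all $\|\beta\|\le1$, all $\sigma\in[1/2,1]$, all $P\in\mathcal M(\beta,\sigma)$ and all oracles.

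**Theorem.**

**(A)** *For every $\alpha\in(0,1)$ there are $C,c>0$ such that the following holds. If $\sqrt{p/n}+\epsilon\le c$ and $0<t\le\sqrt{0.4\log(n/p)}$, then with probability at least $1-\alpha$,*
$$\|\hat\beta_t-\beta\|\le\frac{C\sigma}{t}\Big(\sqrt{\frac pn}\,e^{t^2}+\epsilon\Big).$$
*The choice $t=\sqrt L/2$ is allowed and gives error at most $4C\sigma r_*$.*

**(B)** *For all $n,p\ge1$, all $\sigma>0$ and every estimator $\hat\beta$, there are $\beta$ and $P\in\mathcal M(\beta,\sigma)$ under which $\|\hat\beta-\beta\|\ge\sigma r_*/80$ with probability at least $1/2$.*

**(C)** *Let $0<\delta\le\epsilon/60$ and $m=\lfloor\epsilon^2/(60\delta)^2\rfloor$. For every integer $\ell\ge m$, an SQ algorithm with error $\delta$ satisfies*
$$k\ge2^{\ell-1}\qquad\text{or}\qquad\tau<2(4\ell/p)^{m/2}.$$
*In particular, if $p\ge16m^2$, then $\ell=\lfloor\sqrt p/4\rfloor$ gives*
$$k\ge2^{\sqrt p/4-2}\qquad\text{or}\qquad\tau<2p^{-m/4}=2p^{-\Omega(\epsilon^2/\delta^2)}.$$

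### Previous work

Parts (A), (B) and (C) are the main results of Diakonikolas, Gao, Kane, Pensia and Xie [1, Theorems 3.1, 3.6 and 4.4]. Their version of (C) assumes that $\epsilon/\delta$ exceeds a large constant and that $p$ exceeds a large fixed power of $(\epsilon/\delta)\log p$. The statement above contains theirs. I know of no other proof of these results. Moment-matching instances for related mean estimation problems are built in [8, 9] using polynomial corrections.

### What is new

The contribution is the proof, chiefly two explicit hard instances.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Instance for (B) | Total variation of many distributions, a simultaneous matching lemma, a Gaussian bound for it, and a four-case KL estimate | One inequality between Gaussian densities, (1). The KL divergence is then explicit. |
| Instance for (C) | Reverse the conditioning and construct a marginal for $Y$. Obtain $m$ bounded dual functions from Banach–Alaoglu, separation, hypercontractivity and Hermite growth bounds. | One formula, (4), checked by two elementary estimates and an average over circles |
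| $\chi^2$ bound | A separate lemma, giving $O(m)$ | One line, giving $1$ |
| From moments to SQ | Quoted from earlier work | Proved in Section 5 |

The proof of (A) is a shortened form of the depth argument in [1], which builds on [2, 3]. Section 5 is the standard correlation argument of [4, 5, 6], in a moment form similar to [7]. I include both so that the proof is complete. Section 6 recovers the low-degree bound of [1] for the new instance. The side results of [1] on median regression, other contamination models and other designs are not treated.

Three ingredients of the constructions are borrowed. A wider Gaussian is known to be a contamination of a narrower shifted one; compare the unknown-variance impossibility result in [10]. The map $F\mapsto\mathbb EF(x+iG)$ is the classical inverse Weierstrass transform. The window $W$ in Section 4 is a known low-pass filter [11].

### Textbook facts used

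- **VC inequality** [12, §8.3]. A class of sets of VC dimension $d\ge1$ satisfies $\mathbb E\sup_A|P_n(A)-P(A)|\le C\sqrt{d/n}$. By the Sauer–Shelah lemma, unions of two intersections of two halfspaces in $\mathbb R^{p+1}$ have VC dimension $O(p)$.
- **Fano's inequality** [13]. Suppose $M$ laws each have KL divergence at most $\kappa$ from one reference law. Any rule that guesses which of them generated $n$ samples has average error probability at least $1-(n\kappa+\log2)/\log M$.
- **Hermite polynomials** [14, §11.2]. The normalized Hermite polynomials $h_j$ form an orthonormal basis of $L^2(\phi)$. For unit vectors $u,v$ and $X\sim N(0,I_p)$, we have $\mathbb E\,h_i(u\cdot X)h_j(v\cdot X)=\mathbf 1\{i=j\}(u\cdot v)^j$.

## 2. Proof of (A)

We have $A(v,b)=\{v\cdot x\ge t,\ y\ge b\cdot x\}\cup\{v\cdot x\le-t,\ y\le b\cdot x\}$. By the VC and Markov inequalities, with probability at least $1-\alpha$,
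$$\Delta:=\sup_{v,b}|(P_n-P)(A(v,b))|\le C_\alpha\sqrt{p/n}.$$
Let $w=\Pr(|G|\ge t)=2\int_0^\infty\phi(t+a)\,da$. Since $(t+a)^2/2\le t^2+a^2$, we have $w\ge e^{-t^2}/\sqrt2$.

Take a unit vector $v$ and $r\ge0$. Given $X$ with $|v\cdot X|\ge t$, a clean response puts $(X,Y)$ in $A(v,\beta+\sigma rv)$ with probability $1-\Phi(r|v\cdot X|)$. This equals $1/2$ when $r=0$ and is always at most $1-\Phi(rt)$.

Now write $\hat\beta_t=\beta+\sigma rv$. Since $\hat\beta_t$ is a maximizer,
$$\tfrac{1-\epsilon}{2}\,w-\Delta\ \le\ \inf_{\|u\|=1}P_n(A(u,\beta))\ \le\ P_n(A(v,\hat\beta_t))\ \le\ \big[(1-\epsilon)(1-\Phi(rt))+\epsilon\big]w+\Delta.$$
Hence $(1-\epsilon)(\Phi(rt)-\frac12)\le\epsilon+2\Delta/w$. Concavity gives $\Phi(a)-\frac12\ge\frac13\min(a,1)$ for $a\ge0$, so
$$\min(rt,1)\le6\epsilon+12\Delta/w\le C\big(\epsilon+\sqrt{p/n}\,e^{t^2}\big).$$
The right side is at most $C(c+c^{0.2})$, which is less than $1$ for small $c$. So the minimum is $rt$, and the bound follows.

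If $c\le1/2$, then $L\le\log(n/p)$, so $t=\sqrt L/2$ is allowed. For this choice $t\ge1/2$ and $e^{t^2}\le e^{L/2}\le2+\epsilon\sqrt{n/p}$. The bound is therefore at most $4C\sigma r_*$. ∎

## 3. Proof of (B)

By scaling, assume $\sigma=1$. The adversary can move the conditional mean by up to $\epsilon$ while keeping the response exactly Gaussian, because
$$\phi_{1+\epsilon}(y)\ge(1-\epsilon)\,\phi(y-a)\qquad\text{for all }y\in\mathbb R,\ |a|\le\epsilon.\tag{1}$$
This is trivial for $\epsilon=0$. Otherwise Cauchy–Schwarz gives $y^2/(1+\epsilon)\le(y-a)^2+a^2/\epsilon$, and so
$$\frac{\phi(y-a)}{\phi_{1+\epsilon}(y)}\le\sqrt{1+\epsilon}\;e^{a^2/(2\epsilon)}\le e^{\epsilon}\le\frac1{1-\epsilon}.$$

The difference of the two sides of (1) is $\epsilon$ times a probability density. Therefore $\mathcal M(\beta,1)$ contains the law $P^\beta$ given by
$$X\sim N(0,I_p),\qquad Y\mid X\sim N\big((\beta\cdot X)\,\mathbf 1\{|\beta\cdot X|>\epsilon\},\ 1+\epsilon\big).$$
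For $\|\beta\|\le b$, the formula for the KL divergence between Gaussians gives
$$\mathrm{KL}(P^\beta\|P^0)\le\frac{b^2}2\,\mathbb E\big[G^2\,\mathbf 1\{|G|>\epsilon/b\}\big]\le\frac{b^2}2\,e^{-\epsilon^2/(4b^2)}\,\mathbb E\big[G^2e^{G^2/4}\big]=\sqrt2\,b^2e^{-\epsilon^2/(4b^2)}.$$

Take $b=\frac12\max\{\sqrt{p/n},\,\epsilon/\sqrt L\}$, so that $b\ge r_*/4$. If the first term is the maximum, then $b^2=p/(4n)$. Otherwise $b^2\le\epsilon^2/4$, and the exponential factor equals $e^{-L}\le p/(n\epsilon^2)$. In both cases $n\,\mathrm{KL}(P^\beta\|P^0)\le0.36\,p$.

By comparing volumes, a maximal $(b/10)$-separated subset of the ball of radius $b$ has at least $10^p$ points. An estimate with error less than $b/20$ identifies the true point. By Fano's inequality, at one of these points the error is at least $b/20\ge r_*/80$ with probability at least
$$1-\frac{0.36\,p+\log2}{p\log10}>\frac12.\qquad∎$$

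## 4. The outliers for (C)

Here $x$ is a scalar, which will be the projection of $X$ on a hidden direction. We want outliers that cancel all low-degree dependence of the response on $x$.

**Lemma.** *Let $m\ge1$ be an integer, $0<s\le\epsilon/(20\sqrt m)$ and $\sigma^2=1-s^2$. Let $R=(1-\epsilon)\phi+\epsilon\phi_2$. There are probability densities $Q_x\le2\phi_2$ such that*
$$K_x(y)=(1-\epsilon)\,\phi_{\sigma^2}(y-sx)+\epsilon\,Q_x(y)$$
*satisfies*
$$\mathbb E\big[G^j\,(K_G(y)-R(y))\big]=0\qquad\text{for all }y\in\mathbb R,\ 0\le j\le2m.\tag{2}$$

The idea is as follows. The map $F\mapsto\mathbb EF(x+iG)$ sends $z^j$ to $\sqrt{j!}\,h_j(x)$, so it turns Taylor coefficients into Hermite coefficients. Low Taylor coefficients do not change when we multiply by a window that is very flat at $0$. Our window also cuts the signal off at $|z|\approx\sqrt m$. There the signal has size about $s\sqrt m\le\epsilon/20$, so the adversary can afford to subtract it.

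**Proof.** Define the entire functions
$$F_y(z)=\phi(y-sz)-\phi(y)=\phi(y)\big(e^{syz-s^2z^2/2}-1\big),\qquad W(z)=e^{-z^2/8}\sum_{j=0}^{m-1}\frac{(z^2/8)^j}{j!}.$$
For real $a$, a Gaussian integral gives $\mathbb E\,\phi(a-isG)=\phi(a)\,\mathbb E\,e^{isaG+s^2G^2/2}=\phi_{\sigma^2}(a)$. Also $\mathbb E\,e^{szG}=e^{s^2z^2/2}$ for complex $z$. Thus
$$\mathbb E\,F_y(x+iG)=\phi_{\sigma^2}(y-sx)-\phi(y),\qquad\int_{\mathbb R}F_y(z)\,dy=0.\tag{3}$$
The outlier density is
$$\boxed{\,Q_x(y)=\phi_2(y)-\frac{1-\epsilon}{\epsilon}\;\mathbb E\big[(WF_y)(x+iG)\big].\,}\tag{4}$$

*Step 1: $Q_x$ is a density.* For $0\le j<m$ we have $(1-1/m)^j\ge1/e$, with the convention $0^0=1$. So $\sum_{j<m}a^j/j!\le e^{1+a-a/m}$ for all $a\ge0$. Taking $a=|z|^2/8$ and using $|z|^2-\operatorname{Re}(z^2)=2(\operatorname{Im}z)^2$, we get
$$|W(z)|\le e\cdot e^{(\operatorname{Im}z)^2/4}\,e^{-|z|^2/(8m)}.\tag{5}$$

Put $d=(12m)^{-1/2}$, so that $s\le d$. The function $s\mapsto e^{s|yz|+s^2|z|^2/2}-1$ bounds $|F_y(z)|/\phi(y)$. It is convex and vanishes at $0$. Using also $d|yz|\le y^2/4+d^2|z|^2$, we get
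$$|F_y(z)|\le\frac sd\,\phi(y)\,e^{d|yz|+d^2|z|^2/2}\le\sqrt2\,\frac sd\,\phi_2(y)\,e^{|z|^2/(8m)}.\tag{6}$$

When we multiply (5) and (6), the factors involving $|z|^2$ cancel. Since $\mathbb Ee^{G^2/4}=\sqrt2$ and $2e\sqrt{12}<20$, for every real $x$ we have
$$\mathbb E\,\big|(WF_y)(x+iG)\big|\le2e\sqrt{12m}\;s\,\phi_2(y)\le\epsilon\,\phi_2(y).$$
The expectation in (4) is real, because replacing $G$ by $-G$ conjugates it. Hence $0\le Q_x\le2\phi_2$. By Fubini's theorem and (3), $\int Q_x(y)\,dy=1$.

*Step 2: the moments vanish.* Fix $y$ and put $H=(1-W)F_y$. By (3) and (4),
$$K_x(y)-R(y)=(1-\epsilon)\,\mathbb E\,H(x+iG).$$
So (2) says that $\mathbb E[(\operatorname{Re}Z)^jH(Z)]=0$, where $Z$ has independent standard normal real and imaginary parts. This expectation converges absolutely, because (5) and (6) give $|H(z)|=O(e^{|z|^2/4})$.

The function $1-W(z)=e^{-z^2/8}\sum_{j\ge m}(z^2/8)^j/j!$ is divisible by $z^{2m}$, and $F_y(0)=0$. So on each circle $z=re^{i\theta}$, the function $H$ has only Fourier frequencies greater than $2m$. The factor $(r\cos\theta)^j$ has only frequencies in $[-2m,2m]$. Their product therefore averages to zero on every circle. The law of $Z$ is rotation invariant, so (2) follows. ∎

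## 5. Proof of (C)

The choice of $m$ lets us apply the Lemma with $s=3\delta$. Note that $s\le1/40$, so $\sigma^2\in[1/2,1]$.

Let $P_0=N(0,I_p)\otimes R$, which lies in $\mathcal M(0,1)$. For a unit vector $v$, let $P_v\in\mathcal M(sv,\sigma)$ be the law with $Y\mid X\sim K_{v\cdot X}$. We work in $L^2(P_0)$ and put
$$g_v=\frac{dP_v}{dP_0}-1=\frac{K_{v\cdot X}(Y)}{R(Y)}-1.$$

**Correlations.** By convexity of $(a,b)\mapsto a^2/b$ and the bound $Q_x\le2\phi_2$,
$$1+\|g_v\|^2=\mathbb E\!\int\frac{K_G^2}{R}\le(1-\epsilon)\,\mathbb E\!\int\frac{\phi_{\sigma^2}(y-sG)^2}{\phi(y)}\,dy+\epsilon\,\mathbb E\!\int\frac{Q_G^2}{\phi_2}\le\frac{1-\epsilon}{\sigma^2}+2\epsilon\le2.$$
Here the Gaussian double integral equals $\sigma^{-2}$. Indeed, its integrand is $(2\pi\sigma^2)^{-1}e^{-T(x,y)/2}$, where the quadratic form $T=[(1+s^2)(x^2+y^2)-4sxy]/\sigma^2$ has determinant $1$.

By (2), the Hermite expansion of $g_v$ has the form $\sum_{j>2m}c_j(Y)h_j(v\cdot X)$, with coefficients that do not depend on $v$. Since $\sum_j\mathbb E\,c_j(Y)^2=\|g_v\|^2\le1$,
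$$|\langle g_u,g_v\rangle|=\Big|\sum_{j>2m}(u\cdot v)^j\,\mathbb E\,c_j(Y)^2\Big|\le(u\cdot v)^{2m}.\tag{7}$$

From now on, $u$ and $v$ are independent and uniform on $\{\pm p^{-1/2}\}^p$. The moments of a random sign are at most those of $G$. So for every integer $j\ge1$,
$$\mathbb E(u\cdot v)^{2j}\le(2j-1)!!\,p^{-j}\le(j/p)^j.\tag{8}$$

**One query detects few directions.** Put $\rho=4\ell/p$ and suppose $\tau\ge2\rho^{m/2}$. For a query $q$, we have $\mathbb E_{P_v}q-\mathbb E_{P_0}q=\langle q,g_v\rangle$. Define
$$B_q=\{v:|\langle q,g_v\rangle|>\tau\},\qquad\mu=\Pr(v\in B_q),\qquad\xi_v=\mathbf 1\{v\in B_q\}\operatorname{sign}\langle q,g_v\rangle.$$
Then $\tau\mu\le\langle q,\mathbb E_v\,\xi_vg_v\rangle\le\|\mathbb E_v\,\xi_vg_v\|$. We square this and apply (7). We then use $a^m\le1+a^\ell$ with $a=(u\cdot v)^2/\rho$, followed by (8):
$$4\rho^m\mu^2\le\mathbb E\big[\mathbf 1\{u,v\in B_q\}\,(u\cdot v)^{2m}\big]\le\rho^m\big(\mu^2+\rho^{-\ell}\,\mathbb E(u\cdot v)^{2\ell}\big)\le\rho^m\big(\mu^2+4^{-\ell}\big).$$
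Hence $\mu\le2^{-\ell}$.

**Conclusion.** Let the oracle for $P_0$ answer $\mathbb E_{P_0}q$. Let the oracle for $P_v$ give the same answer when $v\notin B_q$, and answer $\mathbb E_{P_v}q$ otherwise. Both oracles are valid. Run the algorithm against each, with the same random seed.

Given the seed, the $k$ queries of the first run do not depend on $v$. The two runs coincide unless $v\in B_q$ for one of those queries. So the outputs differ with probability at most $k2^{-\ell}$.

On the other hand, with probability at least $0.8$, the first output is within $\delta$ of $0$ and the second is within $\delta$ of $3\delta v$. In that case the outputs differ. Therefore $k\ge0.8\cdot2^\ell\ge2^{\ell-1}$. ∎

The same argument applies to SQ tests of $P_0$ against $\{P_v\}$.

## 6. The low-degree bound

The same instance gives the counterpart of [1, Corollary 4.14]. For example, polynomials of degree at most $\sqrt p$ need $p^{\Omega(\epsilon^2/\delta^2)}$ samples to reach advantage $1$.

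**Corollary.** *Let $D\ge1$ and $n\le\frac12(p/D)^m$. Every polynomial $f$ of degree at most $D$ in $n$ samples satisfies*
$$\big|\mathbb E_v\mathbb E_{P_v^{\otimes n}}f-\mathbb E_{P_0^{\otimes n}}f\big|\le0.9\,\big(\operatorname{Var}_{P_0^{\otimes n}}f\big)^{1/2}.$$

**Proof.** The likelihood ratio of the mixture is $\sum_{S\subseteq[n]}g_S$, where $g_S=\mathbb E_v\prod_{i\in S}g_v(X_i,Y_i)$. These terms are orthogonal, because each $g_v$ has mean zero.

If $m|S|>D$, then each monomial of $f$ has degree less than $m$ in some $X_i$ with $i\in S$. For fixed $v$, integrate that $X_i$ first over $v^\perp$ and then along $v$. By (2), this gives $\langle f,g_S\rangle=0$.

If $0<m|S|\le D$, then (7) and (8) give $\|g_S\|^2=\mathbb E\langle g_u,g_v\rangle^{|S|}\le(D/p)^{m|S|}$.

So the difference of means is the inner product of $f-\mathbb E_{P_0^{\otimes n}}f$ with a function of squared norm at most $(1+(D/p)^m)^n-1\le e^{1/2}-1<0.81$. Cauchy–Schwarz finishes the proof. ∎
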